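# Equal treatment and the bloc principle determine power in liquid democracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Grossi characterized the delegative Banzhaf index DB by five axioms. One of them, the sum principle, is a linearity assumption involving composite objects that need not be quota elections. We show that it is redundant, both on quota elections and on the domain that includes the composites. On quota elections in which every vote reaches a guru, a second axiom is also redundant, and the remaining three are independent. On that domain we determine all indices satisfying just two of the axioms, equal treatment and the bloc principle. They are $a\,\mathrm{DB}_i+b\,2^{1-n}$, where $a$ and $b$ depend only on the total weight.

## 1. Setting and previous results

### Elections

We use the model of [1]. An *election* $V=(N,\omega,d,\beta)$ consists of:

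- a set $N$ of $n$ agents;
- positive real weights $\omega$ with total $\Omega$;
- a delegation map $d:N\to N\cup\{0\}$, where $0$ means abstention;
- a quota $\beta\in(\Omega/2,\Omega]$.

Agent $i$ is a *guru* if $d(i)=i$. She is *represented* if the chain $i,d(i),d(d(i)),\dots$ reaches a guru. In that case $P(i)$ is the set of agents on the chain, including $i$ and the guru. An election is *complete* if every agent is represented, that is, if there are no abstentions or delegation cycles.

The *active* members of a coalition $C$ are
$$\operatorname{act}(C)=\{i\text{ represented}:P(i)\subseteq C\}.$$
The coalition *accrues* the weight $\omega(\operatorname{act}(C))$. We put $\nu(C)=1$ ($C$ *wins*) if this weight is at least $\beta$, and $\nu(C)=0$ otherwise. Write $C+i$ and $C-i$ for adding and removing an agent. The delegative Banzhaf index is
$$\mathrm{DB}_i(V)=2^{1-n}\sum_{C\subseteq N-i}\bigl(\nu(C+i)-\nu(C)\bigr).$$

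Agent $i$ is a *dummy* if $\nu(C+i)=\nu(C)$ for all $C$. She is a *dictator* if the winning coalitions are exactly those containing her. Agents $i,j$ are *symmetric* if $\nu(C+i)=\nu(C+j)$ whenever $i,j\notin C$.

Two distinct represented agents $i,j$ are *mergeable* if $d(i)=j$ or both are gurus. The election $V/ij$ replaces them by one agent $ij$, the *bloc*, of weight $\omega(i)+\omega(j)$. The bloc receives their incoming delegations. It is a guru if $j$ is a guru, and otherwise delegates to $d(j)$. If $C^*$ is obtained from $C$ by replacing the bloc, when present, by $i$ and $j$, then
$$\nu_{V/ij}(C)=\nu_V(C^*).\tag{1}$$
In particular, dummies and symmetric pairs outside $\{i,j\}$ remain so in $V/ij$.

### Axioms

An *index* $f$ assigns a real number $f_i(V)$ to each agent of each election. The axioms of [1] are the following.

- **NP** (no power): dummies get $0$.
- **MP** (maximum power): a dictator gets $1$.
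- **ET** (equal treatment): symmetric agents get equal values.
- **BP** (bloc principle): $f_{ij}(V/ij)=f_i(V)+f_j(V)$ for mergeable $i,j$.
- **SP** (sum principle): $f(V_1\wedge V_2)+f(V_1\vee V_2)=f(V_1)+f(V_2)$ for elections with compatible weights and delegations. A coalition wins in $V_1\wedge V_2$ if it wins in both elections, and in $V_1\vee V_2$ if it wins in at least one.

In [1], BP is also imposed on unrepresented agents, which we do not need. We will use a weakening of NP:

- **NP₀**: unrepresented agents get $0$.

We make explicit two conventions that are implicit in [1]. First, the bloc is a new agent and may be given any name not used by the remaining agents. Second:

**(Q)** Elections that differ only in the numerical quota, and have the same winning coalitions, are identified.

The proof in [1] relies on (Q). It identifies an election with the disjunction of the unanimity elections on its minimal winning coalitions, and that expression does not record the numerical quota. Section 7 examines what happens without (Q).

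### Previous results

**Theorem (Zhang and Grossi [1, Theorem 1]).** *DB is the only index satisfying MP, NP, SP, ET and BP.*

To my knowledge this is the best known characterization of DB. Later work on liquid democracy treats its computation [2] or studies different measures [3, 4]. Van den Brink [5] axiomatizes the related Banzhaf permission values, using different axioms and general transferable-utility games.

Without delegations, BP is Lehrer's 2-efficiency [6], and the theorem above generalizes one of Barua, Chakravarty and Roy [7]. In that classical setting linearity is known to be unnecessary. Casajus showed that 2-efficiency, symmetry and the dummy player axiom suffice on superadditive simple games [8], and later gave characterizations without symmetry [9].

In the classical setting any two players can merge, and three pairwise sums determine three values. We use this triangle argument too, but it does not suffice here. If an election has at most two gurus, its mergeable pairs form a tree. BP then leaves one degree of freedom in that election even when all smaller elections are settled, and such elections exist in every size.

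## 2. New results

**Theorem 1.**

(a) *On complete elections, DB is the only index satisfying MP, ET and BP.*

(b) *On all elections, DB is the only index satisfying MP, ET, BP and NP₀.*

*In both statements the axioms are logically independent.*

Thus SP is removed with nothing put in its place, and the characterization takes place entirely within quota elections. The next theorem shows that MP only fixes constants.

**Theorem 2.** *An index on complete elections satisfies ET and BP if and only if there are functions $a,b:(0,\infty)\to\mathbb R$ such that*
$$f_i(V)=a(\Omega)\,\mathrm{DB}_i(V)+b(\Omega)\,2^{1-n}.$$

The method also covers indices that favour gurus or delegators. For $p\in(0,1]$ consider the following condition.

- **S$_p$**: if a guru $z$ has exactly one direct delegator $t$, and $z,t$ are symmetric, then $f_z=p\,(f_z+f_t)$.

The condition S$_{1/2}$ is a special case of ET.

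Form a random coalition by including each guru with probability $1/2$ and each other agent with probability $p$, independently. Let $I_i$ be the probability that changing the membership of $i$ changes the outcome. Put
$$\lambda_0=1,\qquad \lambda_k=2(1-p)\Bigl(\frac{1-p}{p}\Bigr)^{k-1}\quad(k\ge1).$$
Define $f^p_i=\lambda_{|P(i)|-1}\,I_i$ for represented $i$, and $f^p_i=0$ otherwise. Then $f^{1/2}=\mathrm{DB}$. The index $f^1$ is the ordinary Banzhaf index of the gurus with their accumulated weights, as used in [10].

**Theorem 3.** *For each $p\in(0,1]$, $f^p$ is the only index satisfying MP, NP, BP and S$_p$.*

Finally, SP is redundant on the larger domain needed to state it.

**Theorem 4.** *On the domain enlarged by the compositions $\wedge$ and $\vee$, DB is the only index satisfying MP, NP, ET and BP.*

That domain is described in Section 6.

The proofs use induction on the number of delegators, which allows us to add gurus freely. A very light new guru can carry a whole delegation subtree from one guru to another. We show that this move does not change the difference between two candidate indices.

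## 3. The indices satisfy the axioms

Each $f^p$ respects (Q) and satisfies NP. It satisfies MP because a dictator is a guru.

For BP, let $i,j$ be mergeable and let $C$ be the random coalition restricted to the other agents. Its distribution is the same in $V$ and $V/ij$. If $i,j$ are gurus, expanding the definitions gives
$$I_i+I_j=\mathbb E[\nu(C+i+j)-\nu(C)]=I_{ij}.$$

Now let $d(i)=j$, so that $\nu(C+i)=\nu(C)$. Put
$$X=\mathbb E[\nu(C+j)-\nu(C)],\qquad Y=\mathbb E[\nu(C+i+j)-\nu(C+j)].$$
Let $k=|P(j)|-1$, and let $p_j$ be the probability that $j$ is included. Then
$$I_j=X+pY,\qquad I_i=p_jY,\qquad I_{ij}=X+Y,\qquad \lambda_{k+1}p_j=(1-p)\lambda_k.$$
Hence $f^p_i+f^p_j=\lambda_k(X+Y)=f^p_{ij}$, which is BP.

If in addition $j$ is a guru symmetric to $i$, then $X=0$. So $f^p_j=pY=p(f^p_i+f^p_j)$, which is S$_p$.

In particular DB satisfies MP, NP and BP. It satisfies ET because exchanging symmetric agents preserves $\nu$.

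## 4. Rigidity

This section does not use (Q).

Fix a countable $\mathbb Q$-linear subspace $K\subset\mathbb R$, a positive $R\in K$, and a quota $\beta\notin K$. Fix also a possibly empty set $Z$ of unrepresented agents, with their weights and delegations. Assume $\Omega/2<\beta\le\Omega$, where $\Omega=R+\omega(Z)$.

Let $\mathcal E$ be the class of elections with quota $\beta$ and unrepresented part $Z$ whose represented agents have weights in $K$ with sum $R$. This class is closed under forming blocs, and no coalition in it accrues exactly $\beta$. Note that $K$ is dense in $\mathbb R$.

Throughout the section, $g$ assigns values to the represented agents of elections in $\mathcal E$. We assume that it satisfies BP, S$_p$ for some $p$, and

- **D**: any two represented dummies in an election get equal values.

These conditions are preserved by linear combinations. Each of ET and NP implies D.

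**Lemma 5.** *Renaming represented agents does not change $g$.*

*Proof.* It suffices to rename one agent $k$ as $k'$, turning $V$ into $V'$. We use induction on the number of agents.

Split $k$ into two agents of half her weight. One takes her place and the other delegates to that one. Merging them gives $V$ or $V'$, according to the name chosen. By BP, $g_k(V)=g_{k'}(V')$.

For each mergeable pair, the sum of the two values is the same in $V$ and $V'$. If the pair contains $k$, the two bloc elections coincide. Otherwise the induction hypothesis applies to them. The graph of mergeable pairs is connected, so equality at $k$ spreads to every represented agent. ∎

### Frames

The *frame* of an election is what remains of its represented part when the gurus are deleted. It consists of weighted rooted trees $T_1,\dots,T_s$, called *branches*. Their roots $t_1,\dots,t_s$ are the agents who delegated directly to gurus. We allow $s=0$. The gurus' own weights sum to
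$$L=R-\sum_k\omega(T_k)\in K,\qquad 0<L<2\beta .$$

Fix a frame, and write $[s]=\{1,\dots,s\}$. Describe a guru by a pair $x=(w,A)$, where $w$ is her own weight and $A\subseteq[s]$ indexes the branches attached to her. An election with this frame is a list of such pairs, with positive weights in $K$ summing to $L$ and with disjoint sets covering $[s]$. The bloc of two gurus is
$$(w,A)+(w',A')=(w+w',A\cup A').$$

Let $H$ be the value of $g$ at the guru of the one-guru election. For $x=(w,A)$ with $w\in K\cap(0,L)$, put $\bar x=(L-w,[s]\setminus A)$. Let $h(x)$ be the value of $g$ at $x$ in the two-guru election $(x,\bar x)$. These numbers are well defined by Lemma 5, and BP gives
$$h(x)+h(\bar x)=H.\tag{2}$$

In a three-guru election $(x,y,z)$ we have $g_x+g_y=h(x+y)=H-h(z)$, and likewise for the other two pairs. Therefore
$$2g_x(x,y,z)=H+h(x)-h(y)-h(z).\tag{3}$$

**Lemma 6.** *Fix a frame. Suppose that, in all elections with this frame,*
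$$g_z+g_t=0\quad\text{whenever a non-guru $t$ delegates directly to a guru $z$}.\tag{4}$$
*Then there is a constant $h_0$ with the following properties.*

1. *If $L<\beta$, then $h$ is identically $h_0$, and $H=2h_0$.*
2. *If $L>\beta$, then*
$$h(w,A)=\begin{cases}h_0,&w<L-\beta,\\ H/2,&L-\beta<w<\beta,\\ H-h_0,&w>\beta.\end{cases}$$
3. *If $s\ge1$, then $H=h_0=0$.*

*Proof.* For a real $w\in(0,L)$, not necessarily in $K$, consider the *reference election* with gurus $(w,A)$ and $(L-w,[s]\setminus A)$. Let $\gamma(w,A)$ be the least distance from $\beta$ to the accrued weight of one of its coalitions. If $w\in K$, then $\gamma(w,A)>0$.

**Step 1. If $\gamma(w,A)>0$, then $h(\cdot,A)$ is constant on the points of $K$ in a neighbourhood of $w$.**

Choose $\eta>0$ with $8\eta<\min\{\gamma(w,A),w,L-w\}$. Let $u,u'\in K\cap(w-\eta,w+\eta)$, and pick $u_0\in K$ with $w-\eta<u_0<\min(u,u')$. Consider the election with four gurus
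$$x=(u_0,A),\qquad z=(u-u_0,\emptyset),\qquad z'=(u'-u_0,\emptyset),$$
$$y=(L-u-u'+u_0,\ [s]\setminus A).$$

The weights of $x$ and $y$ differ from the reference weights by less than $\eta$ and $3\eta$ respectively. The weights of $z$ and $z'$ are each below $2\eta$. So any coalition $C$ accrues within $8\eta$ of what $C\setminus\{z,z'\}$ accrues in the reference election. Hence $z,z'$ are dummies.

They remain dummies in $(x+y,z,z')$, where D and (3) give $h(z)=h(z')$. In the four-guru election, D gives $g_x+g_z=g_x+g_{z'}$. By BP,
$$g_{x+z}(x+z,y,z')=g_{x+z'}(x+z',y,z).$$
Expanding by (3) and using $h(z)=h(z')$ yields $h(x+z)=h(x+z')$. That is, $h(u,A)=h(u',A)$.

**Step 2. The value $h(w,A)$ does not depend on $A$.**

Let $w\in K\cap(0,L)$ and $k\in[s]\setminus A$. For $\varepsilon\in K$ with $0<\varepsilon<\min\{\gamma(w,A),L-w\}$, consider the election with gurus
$$x=(w,A),\qquad z=(\varepsilon,\{k\}),\qquad y=\bigl(L-w-\varepsilon,\ [s]\setminus(A\cup\{k\})\bigr).$$

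Let $C$ contain neither $z$ nor $t_k$. Branch $T_k$ is inactive in both $C+z$ and $C+t_k$. Each of these coalitions therefore accrues within $\varepsilon$ of what $C$ accrues in the reference election. So $z$ and $t_k$ are symmetric, and they remain symmetric in $(x+y,z)$.

By S$_p$ and (4), $g_z=0$ in both elections. The two-guru election gives
$$h(\varepsilon,\{k\})=0.\tag{5}$$
The three-guru election, with (2) and (3), then gives
$$0=H+h(z)-h(x)-h(y)=h(x+z)-h(x).$$
Thus $h(w+\varepsilon,A\cup\{k\})=h(w,A)$. For small $\varepsilon$, Step 1 shows that the left side equals $h(w,A\cup\{k\})$. This proves the claim, and we now write $h(w)$.

**Step 3. The function $h$ can jump only at $\beta$ and $L-\beta$.**

Let $w\in(0,L)\setminus\{\beta,L-\beta\}$ be real. For $A=\emptyset$, every accrued weight in the reference election has one of the forms
$$0,\quad w,\quad L-w+\sigma,\quad L+\sigma\qquad(\sigma\in K).$$
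So $\gamma(w,\emptyset)=0$ implies $\beta+w\in K$. For $A=[s]$ the forms are
$$0,\quad L-w,\quad w+\sigma,\quad L+\sigma\qquad(\sigma\in K).$$
So $\gamma(w,[s])=0$ implies $\beta-w\in K$.

These cannot both hold, since $2\beta\notin K$. By Steps 1 and 2, $h$ is constant on the points of $K$ near $w$. As $K$ is dense, these local constants define a locally constant function on $(0,L)\setminus\{\beta,L-\beta\}$. This function is constant on each component interval.

There is one interval if $L<\beta$, and there are three if $L>\beta$. Together with (2), this proves assertions 1 and 2.

**Step 4. Nonempty frames.**

If $s\ge1$, then (5) gives $h_0=0$. If $L<\beta$, it follows that $H=0$.

If $L>\beta$, take $z=(\varepsilon,\emptyset)$ with $\varepsilon\in K\cap(0,L-\beta)$. In the election $(z,\bar z)$, the guru $\bar z$ is a dictator, so $z$ and $t_1$ are dummies. By D, $g_{t_1}=g_z=h_0=0$. By (4), $g_{\bar z}=0$. Hence $H=0$. ∎

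Condition (4) is vacuous for the empty frame. Write $H(g)$ and $h_0(g)$ for the constants of that frame. Thus $H(g)$ is the value of a sole represented agent. The number $h_0(g)$ is the value of a sufficiently light guru when the represented agents are just two gurus.

**Proposition 7.** *If $H(g)=h_0(g)=0$, then $g$ vanishes at all represented agents of all elections in $\mathcal E$.*

*Proof.* We use induction on the number $m$ of represented non-gurus. Fix a frame with $m$ agents. Merging a non-guru $i$ with $d(i)$ lowers $m$ by one. So BP and the induction hypothesis give
$$g_i+g_{d(i)}=0\quad\text{for every represented non-guru }i.\tag{6}$$
In particular (4) holds. By Lemma 6, together with the hypothesis when $m=0$, $g$ vanishes at the gurus of every election with this frame and at most two gurus.

Now induct on the number of gurus. For distinct gurus $x,y,z$, BP gives
$$g_x+g_y=g_x+g_z=g_y+g_z=0,$$
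so $g_x=0$. Finally, (6) carries the value $0$ from the gurus to every represented agent. ∎

## 5. Proofs of Theorems 1–3

Let $V$ have at least one represented agent, and let $K$ be the rational span of its weights. Lowering the quota slightly changes no winning coalition and keeps the quota above $\Omega/2$. Since $K$ is countable, (Q) lets us assume $\beta\notin K$. Then $V$ lies in a class $\mathcal E$ as in Section 4. If $V$ is complete, every member of $\mathcal E$ is complete and $R=\Omega>\beta$.

### Proof of Theorem 1

DB satisfies the axioms by Section 3. Let $f$ satisfy them too. Unrepresented agents are handled by NP₀. On $\mathcal E$, the difference $g=f-\mathrm{DB}$ satisfies BP, D and S$_{1/2}$.

Suppose $R>\beta$. A sole represented agent is a dictator. So is the heavier of two gurus of weights $\varepsilon$ and $R-\varepsilon$, for small $\varepsilon$. By MP,
$$H(g)=0,\qquad H(g)-h_0(g)=0.$$
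Proposition 7 gives $g=0$.

Suppose $R<\beta$. Then every agent is a dummy, and some agent is unrepresented because $\beta\le\Omega$. By ET and NP₀, $f=0=\mathrm{DB}$.

For independence, each of the following indices violates exactly the named axiom among those in the theorem.

- **MP:** the index $2\,\mathrm{DB}$.
- **ET:** the index $f^1$. Take two unit-weight agents, one delegating to the other, and quota $2$. They are symmetric but get $0$ and $1$.
- **BP:** the Shapley–Shubik index of $\nu$. Under unanimity among three gurus each gets $1/3$, whereas a bloc of two gets $1/2$.
- **NP₀**, for part (b): the index equal to DB when some coalition wins, and equal to $2^{1-n}$ for every agent otherwise. It satisfies BP because forming a bloc preserves whether some coalition wins. ∎

### Proof of Theorem 2

The index $U_i(V)=2^{1-n}$ satisfies ET and BP, and forming a bloc preserves $\Omega$. So every index of the stated form satisfies both axioms.

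Conversely, let $f$ satisfy ET and BP, and let $\mathcal E$ consist of complete elections. On $\mathcal E$,
$$H(\mathrm{DB})=1,\quad h_0(\mathrm{DB})=0,\qquad H(U)=1,\quad h_0(U)=\tfrac12.$$
Set $b=2h_0(f)$ and $a=H(f)-b$. Proposition 7, applied to $f-a\,\mathrm{DB}-b\,U$, shows that $f=a\,\mathrm{DB}+b\,U$ on $\mathcal E$.

It remains to compare two such classes with the same $\Omega$. By (Q) their one-agent elections coincide, so $H(f)$ is the same for both.

Next take a small positive rational multiple $\varepsilon$ of $\Omega$. It lies in both subspaces. The election with two gurus of weights $\varepsilon$ and $\Omega-\varepsilon$ has the same winning coalitions under both quotas. By (Q), $h_0(f)$ is also the same for both classes. Hence $a$ and $b$ depend only on $\Omega$. ∎

### Proof of Theorem 3

Existence was shown in Section 3. If $f$ satisfies the four axioms, then $g=f-f^p$ satisfies BP and S$_p$. It vanishes at dummies and dictators, so it satisfies D and vanishes at unrepresented agents.

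A sole represented agent is a dictator or a dummy, so $H(g)=0$. The light guru defining $h_0(g)$ is a dummy, so $h_0(g)=0$. Proposition 7 gives $g=0$. ∎

## 6. Composite elections

A *general election* is a tuple $(N,\omega,d,\nu)$ in which $\nu:2^N\to\{0,1\}$ is monotone, $\nu(\emptyset)=0$, and $\nu(C)=\nu(\operatorname{act}(C))$. Blocs are defined by (1).

The compositions of [1] are general elections, because chains to gurus in the constituents remain such chains in the composition.

Conversely, every general election with a winning coalition is a composition. It is the disjunction of $(N,\omega,d,\Omega)$ and the unanimity elections on its inclusion-minimal winning coalitions. Each such coalition $C$ satisfies $C=\operatorname{act}(C)$, so these are ordinary elections.

We prove Theorem 4 for any bloc-closed class of general elections that contains all those with a winning coalition.

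### Proof of Theorem 4

The verification in Section 3 applies unchanged. For uniqueness, put $g=f-\mathrm{DB}$. By NP we need only consider represented agents in elections with a winning coalition. We use induction on the number $m$ of represented non-gurus. As before, (6) holds in every election with this value of $m$.

**Moving a branch.** Let $V$ have exactly two gurus $x,y$, and let $T$ be a branch with root $t$ attached to $y$. Form $V'$ by attaching $T$ to $x$, transferring half of $y$'s own weight to $x$, and setting
$$\nu_{V'}(C)=\nu_V(\operatorname{act}_{V'}(C)).$$
We claim that $g_x$ and $g_y$ are unchanged.

Form an election $W$ from $V$ by giving $T$ and half of $y$'s own weight to a new guru $z$, with
$$\nu_W(C)=\nu_V(\operatorname{act}_W(C)-z).$$
Then $W/yz=V$ and $W/xz=V'$. The agents $z,t$ are symmetric in $W$, since adding just one of them to a coalition containing neither has no effect. They are also symmetric in $W/xy$. By ET and (6), $g_z=0$ in both elections.

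Let $H$ be the value of $g$ at the bloc of all three gurus. By BP,
$$g_x(V')=g_x(W),\qquad g_y(V)=g_y(W),\qquad g_x(W)+g_y(W)=H.$$
Also $g_x+g_y=H$ in each of $V$ and $V'$. The claim follows.

**Two gurus have equal values of $g$.** Starting from $V$, move each branch once to the other guru. After its move, a branch has no effect on any coalition that omits $x$ or omits $y$. Later moves preserve this property. In the final election, therefore,
$$\nu(C)=\nu(C\cap\{x,y\})\quad\text{whenever }\{x,y\}\not\subseteq C.$$

If $\nu(\{x\})=\nu(\{y\})$, then $x,y$ are symmetric. Otherwise one is a dictator and the other a dummy. In either case $g_x=g_y$ in the final election, and hence in $V$.

**Conclusion.** Take a one-guru election and split off a dummy guru $z$, using the rule $C\mapsto\nu(C-z)$. The two gurus have equal values of $g$, and $g_z=0$. By BP, $g$ vanishes at the original guru.

In every two-guru election we now have $g_x+g_y=0$ and $g_x=g_y$, so both values vanish. The last paragraph of the proof of Proposition 7 completes the induction. ∎

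## 7. The role of the quota convention

**Proposition 8.** *Drop (Q), so that an index may depend on the numerical quota.*

(a) *The axioms of Theorem 1 still force $f=\mathrm{DB}$ on every election whose quota is outside the rational span of its weights.*

(b) *There is an index other than DB satisfying MP, NP, ET and BP.*

*Proof.* Part (a) holds because the proof of Theorem 1 used (Q) only to move the quota outside that span.

For (b), consider complete elections with $\Omega=13$ and $\beta=8$. The *subtree* of a non-guru $t$ is $\{i:t\in P(i)\}$. A *marking* $\pi$ is a list of five disjoint subtrees $T_1,\dots,T_5$, with roots $t_1,\dots,t_5$ and total weights $2,2,2,3,3$. The remaining agents form the *core*, which has weight $1$.

Put $s_\pi(i)=1$ on the core and $s_\pi(i)=-1$ elsewhere, and define
$$e_i(V)=2^{-n}\sum_\pi s_\pi(i).$$
Put $e=0$ on all other elections. The function $e$ is nonzero for a guru of weight $1$ with five direct delegators of weights $2,2,2,3,3$. We show that $\mathrm{DB}+e$ satisfies the four axioms.

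*BP.* Let $i,j$ be mergeable. The markings that put them in the same part correspond bijectively to the markings of $V/ij$. Each contributes $2^{1-n}s_\pi(i)$ to both sides of BP. Any other marking has one of them at the root of a subtree and the other in the core, so it contributes $0$ to $e_i+e_j$.

*NP and MP.* Suppose a marking exists. Call a coalition *tight* if it consists of the core, two marked subtrees of weight $2$, and one of weight $3$. It accrues exactly $8$, so removing any member makes it lose. Every agent lies in a tight coalition. Hence there is no dummy and, since $n\ge6$, no dictator. Thus $e=0$ whenever NP or MP applies.

*ET.* It suffices to show that, for any marking, an agent $i$ in the core is not symmetric to an agent $j\in T_v$. Suppose they are symmetric.

For any tight $S$ omitting $T_v$, the coalition $S-i+j$ wins and $S-i$ loses. So $j$ is active in $S-i+j$. This forces $j=t_v$ and $i\notin P(t_v)$.

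Suppose $i\in P(t_u)$ for some $u\ne v$. Choose a tight $S$ containing $T_u$ and omitting $T_v$. Then $S-t_u$ loses, so by symmetry $S-t_u-i+j$ loses. But this coalition has the same active agents as the winning coalition $S-i+j$, a contradiction. Therefore removing $i$ can deactivate only core agents.

Let $C$ consist of the core, $T_v$, and other marked subtrees of total weight $6$, namely $3+3$ or $2+2+2$. Then $C-j$ accrues $7$, while $C-i$ accrues at least $8$. This contradicts symmetry. ∎
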